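# Harmonically trapped atoms with weak Rashba coupling: Closed-form two-atom series and ground state selection for any atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashba spin-orbit coupling of strength $k$ and short-range interactions shift the levels of trapped atoms in a non-additive way. For two atoms with arbitrary scattering lengths, this interplay has been known analytically only at leading order, through infinite sums. We show that the two-atom perturbation series converges and that each of its coefficients is a finite expression in polygamma functions. For equal scattering lengths we give all coefficients through order $k^6$. Two fermions at unitarity, for example, have the energy $2-2k^2+\tfrac23(\ln2)k^4+O(k^6)$ in oscillator units. We then go beyond two atoms. For any number of bosons with a spin-independent potential, the interplay is absent at order $k^2$, and the lowest spin multiplet splits as $KM_J^2k^4$. We prove that $K$ is strictly positive for every nonzero potential, attractive or repulsive, and bound it from both sides by the cloud size. Weak Rashba coupling therefore selects the state of smallest $|M_J|$, an effect that mean-field theory misses.

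## I. INTRODUCTION

Synthetic spin-orbit coupling [1] has renewed interest in trapped few-atom systems. Without it, two atoms with a zero-range interaction in a harmonic trap are exactly solvable [2]. A Rashba term couples the relative motion to the center of mass, and that solution no longer applies.

Yin, Gopalakrishnan and Blume [3] treated the Rashba term perturbatively. For unequal scattering lengths they expressed the $k^2$ shift as an infinite sum. For equal scattering lengths they found that the interplay cancels at order $k^2$, which they called accidental. They evaluated the $k^4$ term numerically for the case where only one atom feels the coupling. They obtained higher orders in $k$ to first order in the scattering length, where the four lowest states of two coupled atoms stay degenerate. They left larger atom numbers open.

Later work treated one-dimensional spin-orbit coupling analytically [4] and Rashba coupling by diagonalization [5–7]. In particular, Ref. [7] found the lowest three levels of two bosons in two dimensions to be nearly degenerate at weak coupling.

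This paper obtains three results.

*(i)* For two atoms with arbitrary scattering lengths, the series in $k$ converges away from level crossings, and every coefficient has a closed form.

*(ii)* For equal scattering lengths, the $k^4$ and $k^6$ coefficients are given explicitly, for one or two coupled atoms and for both statistics (Table I).

*(iii)* For $N$ bosons with a spin-independent potential of any strength, the order of the levels in the lowest multiplet is determined [Eqs. (11)–(13)].

Two ideas come from work on quantum dots. The local spin rotation that removes the coupling at first order is that of Aleiner and Fal'ko [8]. Gangadharaiah, Sun and Starykh [9] found a ferromagnetic Ising interaction at order $k^4$ between electrons in separate dots. In a common axially symmetric trap we find the opposite sign, fixed by a sum rule. Selection of a Rashba condensate by quantum fluctuations has been studied in Bogoliubov theory [10, 11]. Result *(iii)* assumes neither weak interactions nor large $N$.

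Section II defines the models. Section III treats $N$ atoms, and Sec. IV treats two atoms with zero-range interactions. Section V concludes, and the Appendix evaluates the required sums. All decimal values of our own are evaluations of closed formulas.

## II. SYSTEM HAMILTONIAN

We use oscillator units, $\hbar=m=\omega=1$, and write $k$ for $k_{\rm so}a_{\rm ho}$. A set $S$ of $N_s$ atoms carries pseudo-spin $1/2$ and feels the coupling. The Hamiltonian is $H(k)=H_0+kV$, with

$$
H_0=H_{\rm osc}+H_{\rm int},\qquad H_{\rm osc}=\sum_{j=1}^N\frac{p_j^2+r_j^2}{2},\qquad V=\sum_{j\in S}\left(\sigma_j^xp_j^y-\sigma_j^yp_j^x\right).\tag{1}
$$

The projection $M_J$ of the total angular momentum is conserved. The operator $\Pi=\prod_{j\in S}\sigma_j^z$ satisfies $\Pi H(k)\Pi=H(-k)$. We write $\rho_j,\varphi_j$ for polar coordinates in the $xy$ plane and $L_j=-i\partial/\partial\varphi_j$.

In Sec. III, $N\ge2$ is arbitrary and $H_{\rm int}=\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|)$. The potential $v$ is spin independent and continuous on $[0,\infty)$, and it vanishes at infinity.

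In Sec. IV, $N=2$ and the interaction has zero range. Put $\mathbf X=(\mathbf r_1+\mathbf r_2)/\sqrt2$ and $\mathbf r=(\mathbf r_1-\mathbf r_2)/\sqrt2$. The wave function obeys the non-interacting equation for $\mathbf r\neq0$, and its average over the direction of $\mathbf r$ obeys

$$
\overline\Psi=\left[\frac1{2\pi r}-\frac{\hat\gamma}{\pi}\right]\xi(\mathbf X)+o(1)\qquad(r\to0).\tag{2}
$$

Here $\hat\gamma$ is diagonal in spin with entries $1/(\sqrt2a_\sigma)$, and $a_{\uparrow\downarrow}=a_{\downarrow\uparrow}$. A channel with $a_\sigma=0$ is omitted from $\xi$. Equation (2) expresses the regularized pseudopotential of Ref. [3]. The angular average removes a bounded anisotropic term that the coupling generates [12].

## III. ARBITRARY ATOM NUMBER AND WEAK SPIN-ORBIT COUPLING

Section III A rotates the spins locally and derives bounds valid for all $k$. Section III B gives the shifts of an arbitrary level, and Sec. III C applies them to the lowest multiplet.

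### A. Local spin rotation

Let $\sigma^\rho$ and $\sigma^\varphi$ be the radial and azimuthal Pauli matrices. The kinetic and Rashba terms of one atom equal $\tfrac12(\mathbf p+k\mathbf A)^2-k^2$, where $A_\rho=-\sigma^\varphi$ and $A_\varphi=\sigma^\rho$. The unitary operator

$$
U=\exp\Big(ik\sum_{j\in S}\rho_j\sigma_j^\varphi\Big)\tag{3}
$$

commutes with the trap and with the interaction. It removes $A_\rho$. Since $\partial_\varphi\sigma^\varphi=-\sigma^\rho$, the new azimuthal component $kU^\dagger\sigma^\rho U-i\rho^{-1}U^\dagger\partial_\varphi U$ equals $\mathcal A=\alpha\sigma^\rho-\beta\sigma^z$, where

$$
\alpha+i\beta=k\int_0^1\left(e^{2ik\rho}-e^{2itk\rho}\right)dt .\tag{4}
$$

Therefore

$$
U^\dagger HU=H_0-N_sk^2+\sum_{j\in S}\left[\frac{\{\mathcal A_j,L_j\}}{2\rho_j}+\frac{\alpha_j^2+\beta_j^2}{2}\right].\tag{5}
$$

We write the last sum as $\sum_{n\ge2}k^nW_n$. Equation (4) gives $\alpha=-\frac43k^3\rho^2+O(k^5)$ and $\beta=k^2\rho-k^4\rho^3+\frac29k^6\rho^5+O(k^8)$, so that

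$$
\begin{aligned}
W_2&=-\sum_{j\in S}\sigma_j^zL_j,& W_3&=-\frac23\sum_{j\in S}\{\rho_j\sigma_j^\rho,L_j\},\\
W_4&=\sum_{j\in S}\rho_j^2\left(\tfrac12+\sigma_j^zL_j\right),& W_6&=-\frac19\sum_{j\in S}\rho_j^4\left(1+2\sigma_j^zL_j\right).
\end{aligned}\tag{6}
$$

The terms with odd $n$ flip a spin and are odd under spatial inversion.

The orbital ground state $\Phi$ of $H_0$ is unique and positive [13]. It is therefore rotationally invariant and symmetric under permutations. Let $m_2=\langle\Phi|\rho_1^2|\Phi\rangle$. For bosons or distinguishable atoms, the ground state energy satisfies, for every $k$,

$$
0\le E_{\rm gr}(k)-E_{\rm gr}(0)+N_sk^2\le\tfrac12N_sm_2k^4 .\tag{7}
$$

The lower bound is the diamagnetic inequality $|(\nabla+ik\mathbf A)\Psi|\ge|\nabla|\Psi||$ [14]. For the upper bound, use the trial state $U\Phi|\!\uparrow\cdots\uparrow\rangle$. The anticommutator in Eq. (5) has zero expectation value because $\Phi$ is real, and Eq. (4) gives $\alpha^2+\beta^2\le k^4\rho^2$. The cancellation at order $k^2$ seen in Ref. [3] thus holds for every $N$ and every $v$.

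### B. Perturbative treatment of an arbitrary level

Let $E_0$ be an eigenvalue of $H_0$ in a sector of given exchange symmetry, which may be fermionic. Let $P$ be its projector and $R=(1-P)(H_0-E_0)^{-1}$. The levels that emerge from $E_0$ are

$$
E=E_0-N_sk^2+\lambda k^2+O(k^3),\qquad\lambda\in\operatorname{spec}(PW_2P).\tag{8}
$$

Suppose that $PW_2P=0$ and that the level has definite parity. The first condition holds for spin singlets and for levels with zero orbital angular momentum. Then

$$
E=E_0-N_sk^2+\lambda k^4+O(k^5),\qquad\lambda\in\operatorname{spec}H^{(4)},\qquad H^{(4)}=PW_4P-PW_2RW_2P.\tag{9}
$$

The $W_n$ grow at large distances, so these formulas need justification. The original perturbation $V$ has relative bound zero with respect to $H_0$. For small $k$, exactly $\dim P$ eigenvalues therefore lie near $E_0$, and they are the eigenvalues of a Hermitian matrix that is analytic in $k$ [15].

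To identify them, take $\phi$ in the range of $P$ and define

$$
\mathcal T\phi=\phi-k^2RW_2\phi-k^3RW_3\phi-k^4R(W_4-W_2RW_2)\phi .
$$

Parity gives $PW_3P=0$. Substitution into Eq. (5) yields

$$
(U^\dagger HU-E_0+N_sk^2)\mathcal T=k^4\mathcal TH^{(4)}+O(k^5).
$$

The error is $O(k^5)$ in norm, for two reasons. First, the Taylor remainders of Eq. (5) are differential operators of first order with polynomially bounded coefficients. Second, every function in $\mathcal T\phi$, and its gradient, is square integrable against any polynomial weight. Indeed, if $(H_0-E_0)u=h$ and $w$ is a truncated polynomial weight, then

$$
\langle wu|H_0-E_0|wu\rangle=\operatorname{Re}\langle wu|wh\rangle+\tfrac12\|u\nabla w\|^2,
$$

and the trap term on the left controls the last term outside a bounded region.

Since $\mathcal T^\dagger\mathcal T=1+O(k^2)$, these approximate eigenvectors account for all $\dim P$ eigenvalues. This proves Eq. (9). Truncating $\mathcal T$ after its $k^2$ term proves Eq. (8).

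### C. Splitting of the lowest multiplet

For bosons or distinguishable atoms, the lowest level consists of $\Phi$ times an allowed spin state. Since $\Phi$ is real, $\langle L_j\rangle=\langle\rho_j^2L_j\rangle=0$, and Eq. (9) applies. Define

$$
\chi_{ij}=\langle L_i\Phi|R|L_j\Phi\rangle,\qquad\chi=\chi_{11}.\tag{10}
$$

Then $H^{(4)}=\frac12N_sm_2-\sum_{i,j\in S}\chi_{ij}\sigma_i^z\sigma_j^z$.

Rotational invariance gives $\sum_{j=1}^NL_j\Phi=0$, so each row of $\chi_{ij}$ sums to zero. Permutation symmetry then forces $\chi_{ij}=-\chi/(N-1)$ for $i\ne j$. Using $\sum_{j\in S}\sigma_j^z=2M_J$, we obtain

$$
E_{M_J}=E_0-N_sk^2+\left[\frac{N_sm_2}{2}-\frac{NN_s\chi}{N-1}+KM_J^2\right]k^4+O(k^6),\tag{11}
$$

$$
K=\frac{4\chi}{N-1}.\tag{12}
$$

No $k^5$ term appears. At fixed $M_J$, the operator $\Pi$ is constant on the unperturbed level, so the analytic matrix of Sec. III B is even in $k$.

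We now show that

$$
K>0\ \text{ if }v\not\equiv0,\qquad\qquad\frac{2(m_2-1)^2}{(N-1)(Nm_2+N-2)}\le K\le\frac{2m_2}{N}.\tag{13}
$$

*Positivity.* The operator $R$ is positive definite on the orthogonal complement of $\Phi$. If $\chi=0$, then $L_1\Phi=0$, so $\Phi$ is unchanged when atom 1 alone is rotated about the $z$ axis. The same then holds for $H_{\rm int}=E_0-(H_{\rm osc}\Phi)/\Phi$.

Send atoms $3,\dots,N$ to infinity. Place atoms 1 and 2 on the $x$ axis at $(d'+d)/2$ and $(d'-d)/2$. Rotating atom 1 by $\pi$ changes their distance from $d$ to $d'$. Hence $v(d)=v(d')$ for all $d,d'$, and $v\equiv0$.

*Bounds.* For $\psi\perp\Phi$ we have $\langle\psi|R|\psi\rangle=\sup_u[2\operatorname{Re}\langle u|\psi\rangle-\langle u|H_0-E_0|u\rangle]$. Take $\psi=\sum_jc_jL_j\Phi$ with real $c_j$. This function is purely imaginary, so it suffices to use $u=ih\Phi$ with $h$ real. Integration by parts gives

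$$
\sum_{ij}c_ic_j\chi_{ij}=\sup_h\Big\langle\sum_jc_j\,\partial_{\varphi_j}h-\frac12\sum_j|\nabla_jh|^2\Big\rangle,\tag{14}
$$

where the average is taken with weight $\Phi^2$.

Completing the square bounds the right side by $\frac12m_2\sum_jc_j^2$. The choice $c=(1,-1,0,\dots,0)$ gives the upper bound in Eq. (13).

For the lower bound, take $c=(1,0,\dots,0)$ and $h=t\sum_{j\ge2}(\mathbf r_j\times\mathbf r_1)_z$. The center of mass is in its oscillator ground state, so $\langle|\sum_j\boldsymbol\rho_j|^2\rangle=N$. It follows that

$$
\langle\partial_{\varphi_1}h\rangle=t(1-m_2),\qquad\sum_j\langle|\nabla_jh|^2\rangle=t^2(Nm_2+N-2).
$$

Optimizing over $t$ completes the proof.

For $N$ identical bosons, each $M_J$ occurs once in the multiplet. For all sufficiently small $k\neq0$, the ground state is therefore unique with $M_J=0$ if $N$ is even. It is a doublet with $M_J=\pm1/2$ if $N$ is odd. For even $N$ its spin part tends to the symmetric state with $N/2$ atoms in each component, so the limiting state is fragmented.

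Gross-Pitaevskii theory does not produce this splitting. All normalized combinations of a spinor and its time reverse have the same density and the same one-body energy.

To summarize this section:

- For spin-independent potentials, the interplay in the lowest multiplet starts at order $k^4$ for every $N$.
- Every nonzero potential splits that multiplet, and the levels rise with $|M_J|$.

## IV. TWO ATOMS WITH ARBITRARY SCATTERING LENGTHS

Sections IV A and IV B establish convergence and the closed form at all orders. Sections IV C and IV D give explicit coefficients. Section IV E checks them in limiting cases.

### A. Quantization condition and convergence

Write $E=3+2q$ and $R_0=(H_{\rm osc}-E)^{-1}$, and let $\hat\nu$ count the center of mass quanta. Define $G\xi=R_0\,\delta(\mathbf r)\xi(\mathbf X)$. The oscillator Green's function [2] gives

$$
G\xi=\left[\frac1{2\pi r}-\frac{F(q-\hat\nu/2)}{\pi}\right]\xi+o(1),\qquad F(q)=\frac{\Gamma(-q)}{\Gamma(-q-1/2)}.\tag{15}
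$$

Away from the non-interacting spectrum, the eigenstates have the form $(H_{\rm osc}+kV-E)^{-1}\delta(\mathbf r)\xi$, as usual for point interactions [16]. Let $\tau$ denote the finite part of the angular average at $\mathbf r=0$. Equation (2) becomes $\mathcal M\xi=0$, with

$$
\mathcal M(q,k)=F(q-\hat\nu/2)-\hat\gamma-\pi\sum_{n\ge1}(-k)^n\,\tau(R_0V)^nG.\tag{16}
$$

Choose a root $q_0$ of $F(q_0)=\gamma_\sigma$ in some spin channel, with the center of mass in its ground state. We exclude crossings by assuming that

- $2q_0$ is not a non-negative integer, and
- $F(q_0-\nu/2)\neq\gamma_{\sigma'}$ for all integers $\nu\ge1$ and all channels $\sigma'$.

For equal scattering lengths these conditions hold on the entire lowest branch $q_0<0$, where $F$ is strictly decreasing.

Each term of the sum in Eq. (16) is a bounded operator. On the subspace with $\nu$ quanta, $\|G\|^2=O((1+\nu)^{-1/2})$, so $G$ is bounded. For $n\ge2$ the operator is $G^\dagger(VR_0V)(R_0V)^{n-2}G$, and all its factors are bounded.

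For $n=1$, the relative momentum in $V$ creates a $p$ wave, which $\tau$ annihilates. The center of mass momentum has matrix elements of order $\sqrt\nu$, and the two factors of $G$ compensate this growth. The sum therefore converges in norm for small $|k|$, uniformly for $q$ near $q_0$.

Now fix $M_J$ and, if both atoms feel the coupling, the exchange symmetry. The kernel of $\mathcal M(q_0,0)$ is then one-dimensional. On its complement, $\mathcal M(q,0)$ has a bounded inverse that is analytic near $q_0$, because $F(q-\nu/2)\sim\sqrt{\nu/2}$.

Eliminating the complement by a Schur reduction leaves one analytic equation $T(q,k)=0$, with $T(q,0)=F(q)-\gamma_\sigma$. Equation (19) below shows that $F'(q_0)\ne0$. By the implicit function theorem, $E(k)$ is a convergent power series near $k=0$. Conjugation with $\Pi$ shows that it is even.

### B. Closed form at every order

Let $B_\pm$ and $b_\pm$ be the circular annihilation operators of the center of mass and of the relative motion. For a single atom,

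$$
V=\sigma^+(a_+-a_-^\dagger)+\sigma^-(a_+^\dagger-a_-),
$$

and the two atoms have $a_\pm=(B_\pm+b_\pm)/\sqrt2$ and $a_\pm=(B_\pm-b_\pm)/\sqrt2$. The delta function is $\delta(\mathbf r)=\pi^{-3/4}|\delta\rangle$, where

$$
|\delta\rangle=e^{-b_+^\dagger b_-^\dagger-b_z^{\dagger2}/2}|0\rangle=\sum_{n\ge0}|\delta_n\rangle,\qquad b_\mp|\delta_{n+1}\rangle=-b_\pm^\dagger|\delta_n\rangle .\tag{17}
$$

The component $|\delta_n\rangle$ has $2n$ quanta. With $\hat\jmath=b_+^\dagger b_+$, we have $\sum_nu^n\langle\delta_n|t^{\hat\jmath}|\delta_n\rangle=(1-ut)^{-1}(1-u)^{-1/2}$. Differentiating at $t=1$ gives

$$
\langle\delta_n|b_+^{\dagger l}b_+^l|\delta_n\rangle=w_n\,\frac{l!\,n(n-1)\cdots(n-l+1)}{(3/2)_l},\qquad w_n=\frac{(3/2)_n}{n!}.\tag{18}
$$

Consider a product $\mathcal W$ of $\ell$ operators chosen from $b_\pm$ and $b_\pm^\dagger$. We claim that $\langle\delta|\mathcal W|\delta_n\rangle=w_np(n)$, where $p$ is a polynomial of degree at most $\ell/2$ with rational coefficients.

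To see this, commute the creation operators to the left and use $\langle\delta|b_\pm^\dagger=-\langle\delta|b_\mp$. By induction on $\ell$, only products $b_-^{l'}b_+^l$ need be considered. These give zero unless $l'=l$. In that case they give $(-1)^l$ times Eq. (18).

Now expand the term of order $k^\ell$ in Eq. (16) in ladder operators. In the basis of monomials in $B_\pm^\dagger$, each matrix element is $2^{-\ell/2}\pi^{-1/2}$ times a finite rational combination of sums

$$
\sum_{n\ge0}\frac{w_n\,p(n)}{\prod_{i=0}^{\ell}(n-q+\nu_i/2)},\qquad\deg p\le\ell/2,
$$

with integers $\nu_i$ that do not depend on $n$. Since $w_n=O(\sqrt n)$, these sums converge. Partial fractions reduce them to

$$
\sum_nw_n\left[\frac1{n-s}-\frac1{n-s'}\right]=-2\sqrt\pi\,[F(s)-F(s')]\tag{19}
$$

and its derivatives with respect to $s$. Equation (19) follows from $\sum_nw_nu^n=(1-u)^{-3/2}$ and Euler's beta integral.

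The term of order $k^\ell$ changes $\nu$ by at most $\ell$. Each Taylor coefficient of $T$ is therefore a finite sum of products of these matrix elements and of factors $[F(q-\nu/2)-\gamma_{\sigma'}]^{-1}$. Finally,

$$
F(q)F(q-\tfrac12)=-(q+\tfrac12),\qquad F'=uF,\qquad u(q)=\psi(-q-\tfrac12)-\psi(-q),\tag{20}
$$

where $\psi$ is the digamma function.

Solving $T=0$ order by order proves result *(i)*. **Every coefficient of $E(k)$ is a rational function, with rational coefficients, of $q_0$, the $\gamma_\sigma$, and finitely many derivatives $u(q_0),u'(q_0),\dots$.** Removable singularities, such as the one at unitarity, are evaluated as limits.

From here on we write $q$ for $q_0$ and abbreviate

$$
f=F(q),\qquad g=F(q-\tfrac12),\qquad\mu=\frac{f}{f'},\qquad\Delta=\frac{f-g}{f'},\qquad\epsilon=2q+\frac32 .\tag{21}
$$

### C. Unequal scattering lengths: Second order

Let only atom 1 feel the coupling, and consider the state $|0,\uparrow\rangle$ with $f=\gamma_\uparrow$. The first-order term of $\mathcal M$ connects it only to $B_+^\dagger|0,\downarrow\rangle$. By Eq. (19), the matrix element is $-k(f-g)/\sqrt2$.

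At order $k^2$, $\gamma_\downarrow$ therefore enters $T$ only through the term $-k^2(f-g)^2/[2(g-\gamma_\downarrow)]$. For $\gamma_\downarrow=f$ the energy shift is $-k^2$, as shown in Sec. IV D. Subtracting the two cases gives

$$
E=3+2q+(D^{(2)}-1)k^2+O(k^4),\qquad D^{(2)}=\Delta\,\frac{\gamma_\downarrow-f}{\gamma_\downarrow-g}.\tag{22}
$$

This is the closed form of the infinite sum $D^{(2)}$ of Ref. [3], where the second-order shifts of two coupled atoms are expressed through the same function. For $1/a_\uparrow=0$ and $a_\downarrow=0$, the lowest state has $D^{(2)}=1/\pi$.

### D. Equal scattering lengths: Fourth and sixth order

For a spin-independent scattering length $a$, the energies are

$$
E=3+2q-N_sk^2+c_4k^4+c_6k^6+O(k^8).\tag{23}
$$

Table I gives the coefficients in terms of

$$
\begin{aligned}
m_2&=\frac12+\frac{\epsilon-\mu}{3},\qquad\qquad m_4=\frac{11}{20}+\Big(\frac\epsilon5+\frac23\Big)(\epsilon-\mu),\\
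\chi&=\frac16\Big(1+\frac{qf''}{2f'}\Big),\qquad\ \ C=\frac25(2q+3)\chi-\frac{q+\mu}{30},\\
\mathcal O&=1+\frac{8q}{3}+\frac23(1-8q)\Delta,\\
\mathcal E&=1+\frac{8q}3+\frac{112}{45}(q+1)(1-2q)\Delta+\frac4{45}(4q-23)\mu+\frac{2\mu^2}{9\Delta}.
\end{aligned}\tag{24}
$$

**Table I.** Coefficients in Eq. (23). Triplet states describe identical bosons, and the singlet describes identical fermions. The last two columns refer to the lowest branch at unitarity, $q=-1/2$.

| State | $c_4$ | $c_6$ | $c_4$ at unitarity | $c_6$ at unitarity |
|---|---|---|---|---|
| One coupled atom | $\frac{m_2}2-\chi$ | $-\frac{m_4}9+2C-\frac29(\mathcal E+\mathcal O)$ | $\frac{1+\ln2}6$ | $\frac{31}{90}-\frac{4\ln2}{15}-\frac{524}{405\pi}$ |
| Triplet, $M_J=\pm1$ | $m_2$ | $-\frac{2m_4}9-\frac49(\mathcal E+\mathcal O)$ | $\frac23$ | $\frac4{45}-\frac{1048}{405\pi}$ |
| Triplet, $M_J=0$ | $m_2-4\chi$ | $-\frac{2m_4}9+8C-\frac89\mathcal E$ | $\frac{2\ln2}3$ | $\frac{58}{45}-\frac{16\ln2}{15}-\frac{896}{405\pi}$ |
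| Singlet | $m_2-4\chi$ | $-\frac{2m_4}9+8C-\frac89\mathcal O$ | $\frac{2\ln2}3$ | $\frac{58}{45}-\frac{16\ln2}{15}-\frac{80}{27\pi}$ |

To derive the table, we first check that $U$ respects Eq. (2). Each Taylor coefficient of $\sum_n(-kR_0V)^nG\xi$ is a multiple of $1/r$ plus a function that is bounded near $\mathbf r=0$. At first order, the source $\nabla(1/r)$ produces a bounded term proportional to $\mathbf r/r$. Higher orders lie in the Sobolev space $H^2$ and are continuous.

Write $U=U_0+U_1+O(r^2)$ with $U_1$ linear in $\mathbf r$. The angular average of $U_1^\dagger\xi/r$ vanishes, so the rotation only replaces $\xi$ by $U_0^\dagger\xi$. Order by order, $\mathcal M$ is thus conjugate to the operator built from Eq. (5). In that operator $kV$ is replaced by $W=\sum_nk^nW_n$, and $E$ by $E+N_sk^2$.

Let $\Phi$ now be the normalized state $G|0\rangle$. Its total angular momentum vanishes, so

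$$
L_1\Phi=-L_2\Phi=\tfrac12Y\Phi,\qquad Y\Phi=(B_+^\dagger b_+-B_-^\dagger b_-)\Phi ,\tag{25}
$$

where $Y=L_1-L_2$. This is a relative $p$ wave. The $k^2$ term of the rotated operator therefore annihilates the center of mass ground state, and the second-order energy shift is just $-N_sk^2$.

The remaining shift is $O(k^4)$, so through order $k^6$ we may linearize $T$ in $q$. Using $\|G|0\rangle\|^2=-f'/(2\pi)$, the Schur reduction gives this shift as

$$
\langle\Phi|W|\Phi\rangle-\langle W\Phi|R|W\Phi\rangle,\qquad R=R_0+\pi G\,[F(q-\hat\nu/2)-f]^{-1}G^\dagger,\tag{26}
$$

plus a term cubic in $W_2$. The pole at $\nu=0$ is excluded from $R$. The functions $W_n\Phi$ have at worst a $1/r^2$ singularity of $p$-wave form, so they lie in $H^{-1}$ and the second-order matrix elements are finite. First-order elements are taken after the angular average.

The reflection $y\to-y$ removes all spin-conserving terms that contain an odd number of $L_j$. These include the cubic term. Let $s_j$ be the eigenvalue of $\sigma_j^z$, with $s_2=0$ if atom 2 is uncoupled. Equations (6) and (25) then give

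$$
c_4=\frac{N_sm_2}2-(s_1-s_2)^2\chi,\qquad c_6=-\frac{N_sm_4}9+2(s_1-s_2)^2C-\langle W_3RW_3\rangle,\tag{27}
$$

where $m_4=\langle\rho_1^4\rangle$ and $C=\operatorname{Re}\langle L_1\Phi|R\rho_1^2L_1|\Phi\rangle$.

For the last term, introduce $Z=B_+^\dagger+B_-$ and $\zeta=b_+^\dagger+b_-$. Then $x_j+iy_j=(Z\pm\zeta)/\sqrt2$ for $j=1,2$. The part of $W_3$ that lowers a spin acts on $\Phi$ as

$$
-\frac{\sqrt2}{3}\left[(\sigma_1^-+\sigma_2^-)\,e+(\sigma_1^--\sigma_2^-)\,o\right],\qquad e=(Z+\zeta Y)\Phi,\quad o=(\zeta+ZY)\Phi.\tag{28}
$$

The part that raises a spin is its mirror image, up to a sign. The states $e$ and $o$ have opposite relative parity. With $\mathcal E=\langle e|R|e\rangle$ and $\mathcal O=\langle o|R|o\rangle$, we find

$$
\langle W_3RW_3\rangle=\tfrac29\left[(N_s+\eta)\mathcal E+(N_s-\eta)\mathcal O\right].\tag{29}
$$

Here $\eta=\langle\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y\rangle$ equals $2$ for the $M_J=0$ triplet, $-2$ for the singlet and $0$ otherwise. For one coupled atom, $\sigma_2$ is dropped and $\eta=0$.

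Equations (27) and (29) give Table I. The Appendix derives Eq. (24).

### E. Limiting cases

*Weak interaction.* For small $q$, Eq. (24) gives

$$
m_2\simeq1+q,\qquad m_4\simeq2+\tfrac72q,\qquad\mathcal E\simeq\mathcal O\simeq1+2q,
$$

while $\chi$ and $C$ are $O(q^2)$. To this order, $2q$ equals $E_{\rm scatt}=\sqrt{2/\pi}\,a$. The interplay is then $N_s(\frac14k^4-\frac{23}{36}k^6)E_{\rm scatt}$, in agreement with the first-order results of Ref. [3]. Equation (22) reproduces both terms of the small-$a$ expansion of $D^{(2)}$ given there.

The splitting of the bosonic triplet starts at order $a^2$:

$$
E_{\pm1}-E_0\simeq4\chi k^4\simeq\frac{c_*}{3\pi}\,a^2k^4,\qquad c_*=\sum_{n\ge1}\frac{w_n}{n^2}=2+\frac{\pi^2}6-2(1-\ln2)^2 .\tag{30}
$$

This explains why it is absent at first order in $a$. At unitarity the splitting is $\frac23(1-\ln2)k^4$.

*Tightly bound dimer.* As $q\to-\infty$,

$$
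(m_2,m_4,\chi,C,\mathcal E,\mathcal O)\to\left(\tfrac12,\tfrac12,\tfrac18,\tfrac18,\tfrac14,1\right).
$$

Both singlet coefficients vanish, as they must for a spinless molecule. For one coupled atom, $c_4\to1/8$ and $c_6\to-1/12$. These are the single-particle values $1/2$ and $-2/3$ [3], rescaled to a particle of mass 2.

*Comparison with numerical sums.* Reference [3] evaluates $D^{(4)}=c_4-\frac12$ numerically for one coupled atom. At unitarity we obtain $-(2-\ln2)/6=-0.2178$, compared with $-0.216(1)$ there. For small $a$ we obtain

$$
D^{(4)}=\left[\frac14-\frac{c_*-8+8\ln2}{12\sqrt{2\pi}}\,a+\cdots\right]E_{\rm scatt}.\tag{31}
$$

The coefficient of $a$ is $-0.0333$, which differs from the value $-0.023(1)$ reported there. Reference [3] also quotes $-8\times10^{-5}|E_{\rm scatt}|$ for this term at $a=-0.1$ and $k^2=0.16$. Equation (31) gives $-8.5\times10^{-5}|E_{\rm scatt}|$, whereas $-0.023$ would give $-5.9\times10^{-5}|E_{\rm scatt}|$.

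To summarize this section:

- Away from crossings, the two-atom series converges and every order has a closed form.
- For equal scattering lengths, the triplet splits at order $k^4$. The singlet separates from the $M_J=0$ triplet at order $k^6$.

## V. CONCLUSION

We have replaced the leading-order description of two trapped atoms with Rashba coupling by a convergent series whose coefficients have closed forms at arbitrary scattering length. We have also extended the analysis to any number of atoms with spin-independent potentials. The missing $k^2$ interplay in the lowest multiplet follows from a local spin rotation. The $k^4$ term is fixed by two properties of the uncoupled system, $m_2$ and $\chi$, and it always favors the smallest $|M_J|$.

Apart from Eq. (7), these results concern small $k$, and we have not estimated how their range of validity depends on $N$ and on the interaction. The ordering of levels should not be expected to persist for all $k$, since Ref. [7] finds a ground state crossing at stronger coupling in two dimensions. Zero-range interactions among three or more atoms are not covered. A large-$N$ evaluation of $\chi$ would connect Eq. (11) with the Bogoliubov calculations of Refs. [10, 11].

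## APPENDIX: EVALUATION OF THE MATRIX ELEMENTS

Put $y=n-q$. The relative part of $\Phi$ is proportional to $\sum_n|\delta_n\rangle/y$. Define

$$
[\![h]\!]=\frac{\sum_nw_nh(n)}{\sum_nw_ny^{-2}} .
$$

All sums below converge and are evaluated by partial fractions. By Eq. (19), a term $p(n)/(n-s)$ contributes $p(s)F(s)/f'$. Higher poles contribute the corresponding derivatives with respect to $s$. Poles at $y=-1$ and $y=-2$ are reduced with $(q+\frac12)F(q-1)=qF(q)$.

In the state $|\delta_n\rangle$ we have $b_-^\dagger b_-=\hat\jmath$. Equation (18) gives $\langle\hat\jmath\rangle=2n/3$ and $\langle\hat\jmath(\hat\jmath-1)\rangle=8n(n-1)/15$. Equation (17) gives

$$
\zeta\sum_nh(n)|\delta_n\rangle=\sum_n[h(n)-h(n+1)]\,b_+^\dagger|\delta_n\rangle .\tag{A1}
$$

**Moments.** Applying Eq. (A1) once and twice, we find

$$
\langle|\zeta|^2\rangle=\left[\!\!\left[\frac{1+2n/3}{y^2(y+1)^2}\right]\!\!\right]=\frac23(\epsilon-\mu),
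$$

$$
\langle|\zeta|^4\rangle=\frac{32}{15}\left[\!\!\left[\frac{(n+\frac32)(n+\frac52)}{y^2(y+1)^2(y+2)^2}\right]\!\!\right]=\frac45\epsilon(\epsilon-\mu)+\frac15 .
$$

Averaging over the center of mass gives $m_2=(1+\langle|\zeta|^2\rangle)/2$ and $m_4=(2+4\langle|\zeta|^2\rangle+\langle|\zeta|^4\rangle)/4$.

**The quantities $\chi$ and $C$.** The $n$th component of $Y\Phi$ is a $p$ wave with $2n$ quanta in total. Its energy denominator is $2y$, and its squared norm carries the factor $4n/3$. Hence

$$
\chi=\frac16\left[\!\!\left[\frac n{y^3}\right]\!\!\right]=\frac{(qf)''}{12f'} .
$$

In $C$, parity allows us to replace $\rho_1^2$ by $(|Z|^2+|\zeta|^2)/2$. Since $\langle|Z|^2\rangle=2$ in a state with one in-plane center of mass quantum, the first part contributes $\chi$.

In the second part, the two terms of Eq. (25) contribute equally by reflection symmetry. We use $[\zeta,b_-]=0$, Eq. (A1) and $\langle\hat\jmath(\hat\jmath+1)\rangle=\frac8{15}n(n+\frac32)$ to obtain

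$$
C=\chi+\frac1{15}\left[\!\!\left[\frac{n(n+\frac32)(2y+1)}{y^3(y+1)^3}\right]\!\!\right]=\chi+\frac{1}{30f'}\,\frac{d}{dq}\left[\Big(2q^2+\frac q2\Big)f'+\Big(\frac12-q\Big)f\right].
$$

The last step uses $2(2y+1)/[y^3(y+1)^3]=\partial_q[y^{-2}(y+1)^{-2}]$. Substituting $qf''/(2f')=6\chi-1$ gives the form in Eq. (24).

**The quantity $\mathcal O$.** Equations (25) and (28) give

$$
o=(b_+^\dagger+B_+^{\dagger2}b_+-B_+^\dagger B_-^\dagger b_-)\Phi .
$$

This state is odd in $\mathbf r$, so $R$ acts on it as $R_0$. Its three terms are orthogonal, and each has $2n+1$ quanta. Their norm factors are $1+2n/3$, $4n/3$ and $2n/3$. Therefore

$$
\mathcal O=\left[\!\!\left[\frac{1+8n/3}{y^2(2y+1)}\right]\!\!\right]=1+\frac{8q}3+\frac23(1-8q)\Delta .
$$

**The quantity $\mathcal E$.** Since $[b_+,\zeta]=1$, we have $e=(B_+^\dagger b_+-B_-^\dagger b_-)\zeta\Phi$. By Eq. (A1), its $n$th component is

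$$
\frac{B_+^\dagger(\hat\jmath+1)-B_-^\dagger b_+^\dagger b_-}{y(y+1)}\,|\delta_n\rangle ,
$$

multiplied by the normalization constant of $\Phi$. Using $\langle(\hat\jmath+1)(2\hat\jmath+1)\rangle=(2n+3)(8n+5)/15$, we obtain

$$
\begin{aligned}
\langle e|R_0|e\rangle&=\left[\!\!\left[\frac{(2n+3)(8n+5)}{15y^2(y+1)^2(2y+1)}\right]\!\!\right]\\
&=1+\frac{8q}3-\frac{16}{15}(8q+1)(q+1)\Delta+\frac4{15}(8q-1)\mu .
\end{aligned}
$$

The second term of $R$ in Eq. (26) acts only on the $s$-wave part of $e$, which has $\nu=1$. It contributes

$$
\frac{\pi\|G^\dagger e\|^2}{g-f}=\frac2\Delta\left[\!\!\left[\frac{1+2n/3}{y(y+1)(2y+1)}\right]\!\!\right]^2=\frac{2\,[4(q+1)\Delta-\mu]^2}{9\Delta}.
$$

The sum of these two contributions is $\mathcal E$ in Eq. (24).
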